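# Stability Threshold of Gradient-Push over Random Directed Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The guarantees known for gradient-push require the communication graphs to be connected over time windows of bounded length. This excludes randomized gossip and independent link failures. We determine when the algorithm converges almost surely over i.i.d. directed graphs, for smooth strongly convex objectives. The answer is governed by a tail exponent $\kappa$ of the push-sum weights. For step sizes $n^{-\alpha}$ and nondegenerate noise with finite moments, the estimates converge if $\alpha\kappa>1$ and are unbounded otherwise. An exact series test is given for arbitrary step sizes when every node can transmit without receiving. With the usual weights, every half-duplex network has $\kappa\le1$, so that no non-summable step size sequence works. Finally, a local buffer is shown to remove the instability at no communication cost, and to yield the mean-square error and the asymptotic variance of centralized stochastic gradient descent.

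## I. Introduction

The push-sum protocol [1] computes an average over a network using one-way messages only. Interleaving it with gradient steps gives the gradient-push algorithm [2]–[4], a basic tool for optimization over directed graphs that is also used to train large learning models [5]. Push-sum converges over random networks under very mild conditions [6]. The theory of gradient-push is narrower. It requires the union of the graphs over every window of $B$ rounds to be strongly connected, and the usual random models violate this for every $B$.

We consider $N\ge2$ nodes that seek the minimizer of $f=N^{-1}\sum_i f_i$, where $f_i:\mathbb R^d\to\mathbb R$ is known to node $i$ only. This node holds a vector $x_{n,i}$ and a weight $y_{n,i}$, with $x_{0,i}$ deterministic and $y_{0,i}=1$. Its estimate is $z_{n,i}=x_{n,i}/y_{n,i}$. Round $n$ has two steps.

`[Local step]` Given a step size $\gamma_n$, node $i$ observes a gradient with noise $\xi_{n,i}$ and sets
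$$\tilde x_{n,i}=x_{n-1,i}-\gamma_nG_{n,i},\qquad G_{n,i}=\nabla f_i(z_{n-1,i})+\xi_{n,i}.\tag{1}$$

`[Push step]` Node $j$ hands a fraction $A_n(i,j)$ of what it holds to node $i$:
$$x_{n,i}=\sum_jA_n(i,j)\tilde x_{n,j},\qquad y_{n,i}=\sum_jA_n(i,j)y_{n-1,j}.\tag{2}$$

**Contributions.** We settle the question of the almost sure convergence of (1)–(2) for i.i.d. matrices $A_n$.

- We attach an exponent $\kappa$ to the network. The algorithm converges if $\sum\gamma_n^s<\infty$ for some $s<\kappa$, given enough noise moments. It fails if $\sum\gamma_n^\kappa=\infty$. If every node can transmit without receiving, we obtain a necessary and sufficient condition.
- We compute or bound $\kappa$ for the standard protocols. If nodes split their holdings equally and never send and receive in the same round, the algorithm fails for every graph and every non-summable step size sequence.
- Under independent link failures, the mean-square error grows at least like $e^{cn^2}$, even when the estimates converge almost surely.
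- A buffered variant converges on all our networks and matches centralized stochastic gradient descent to first order.

The negative results concern sample paths and moments. We do not decide whether convergence in probability survives in the unstable regime. Delays, and losses unknown to the sender, are not considered.

**Motivations and examples.** In terms of $z_{n-1,i}$, the local step has size $\gamma_n/y_{n-1,i}$. Take two nodes, and let a fair coin choose which one gives half of its holdings to the other. A given node sends $k$ times in a row with probability $2^{-k}$, and its weight is then multiplied by $2^{-k}$. Weights of order $1/n$ therefore appear within $n$ rounds, and even $\gamma_n=1/n$ is too large to offset them. The same competition takes place in any sensor network or cluster where senders are picked at random.

**Position w.r.t. existing works.** Averaging by push-sum over random graphs is well understood [6]–[9]. Optimization over such graphs is listed as future work in [9].

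Spiridonoff, Olshevsky and Paschalidis [10] reach the centralized mean-square rate with a robust form of gradient-push, when the number of consecutive link failures is bounded. In their Section 3.2 they ask whether such bounds are necessary. They consider links that appear independently with probability $1/2$, and suggest that a direct analysis of the mean-square error would cover this case. Theorem 4 shows that for (1)–(2) this error tends to infinity. Theorem 6 obtains the centralized rate for the buffered variant.

Rezaeinia, Gharesifard and Linder [11], [12] note that the existing proofs break down on random graphs because the weights have no lower bound. They change the protocol, silencing nodes whose weight is below $N^{-2N}$. For exact and bounded subgradients, they prove convergence at a rate close to $n^{-1/2}$. To our knowledge, the behavior of the unmodified algorithm had remained open. Push-pull methods avoid the division altogether by exchanging a second vector, and converge on random networks with exact gradients [13], [14]. Numerical instability of push-sum methods is mentioned in [14], without a criterion.

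As for techniques, our positive results use the scheme of Bianchi, Fort and Hachem [15]: the average and the disagreement are controlled jointly, and a disagreement of order $\gamma_n$ vanishes at the scale of the central limit theorem. Since the moments of (1)–(2) explode, we carry this out pathwise. The row-stochastic form of the recursion appears in [16]. The buffer is an instance of error feedback [17]. Power tails produced by random matrix products go back to Kesten [18], although we do not use his theorem. Lemma 5 adapts the last-visit argument from the recurrence theory of random walks.

Section II presents the model. Sections III and IV contain the results on convergence and on rates, and Section V applies them to standard protocols. The proofs are gathered in the appendix.

## II. The Model and the Basic Assumptions

We write $A_{n:k}=A_nA_{n-1}\cdots A_{k+1}$, with $A_{n:n}=I$, and $\underline w=\min_iw_i$ for $w\in\mathbb R^N$. Thus $y_n=A_{n:0}\mathbf 1$.

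**Remark 1.** Alongside (1)–(2) we study the *buffered algorithm*. Node $i$ keeps a private vector $b_{n,i}$, with $b_{0,i}=0$, and replaces (1) by
$$u_{n,i}=b_{n-1,i}+\gamma_nG_{n,i},\qquad \tilde x_{n,i}=x_{n-1,i}-r_{n,i}u_{n,i},\qquad b_{n,i}=(1-r_{n,i})u_{n,i},\tag{3}$$
where $r_{n,i}=\min(1,y_{n-1,i})$. The messages keep the same form, and no knowledge of the network is added. Taking $r_{n,i}=1$ gives back (1).

### A. Observation and Network Models

**Assumption 1.** The matrices $A_n$ are i.i.d., nonnegative and column stochastic, and $\mathbb EA_1$ is irreducible. For some $a\in(0,1/2]$, all diagonal entries and all nonzero entries are at least $a$.

**Assumption 2.**

a) Each $\nabla f_i$ is $L$-Lipschitz, and $f$ is $\mu$-strongly convex with minimizer $\theta_\star$.

b) The pairs $(A_n,\xi_n)$ are adapted to a filtration $(\mathcal F_n)$, and $A_n$ is independent of $\mathcal F_{n-1}\vee\sigma(\xi_n)$.

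c) $\mathbb E[\xi_n|\mathcal F_{n-1}]=0$, and $\mathbb E[|\xi_n|^q|\mathcal F_{n-1}]$ is bounded by a constant, for some $q\ge2$.

**Assumption 3.** The step sizes are deterministic, positive and bounded, and $\sum_n\gamma_n=\infty$.

### B. Illustration: Three Random Protocols

In *equal splitting*, the rule used in [3], [4], a node with $D$ active outgoing links keeps a fraction $1/(1+D)$ and sends the same fraction on each link.

1) *Half-duplex gossip.* No node sends and receives in the same round. Examples are one-way pairwise gossip, where a single link is active, and broadcast gossip, where a single node sends to all its neighbors.

2) *Synchronous push.* Each of $N\ge3$ nodes sends half of its holdings to another node, chosen uniformly and independently. This is a version of the protocol of [1].

3) *Link failures.* The links of a directed graph are active independently with probability $w\in(0,1)$, and the nodes use equal splitting.

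Assumption 1 holds in each case when the links of positive probability form a strongly connected graph.

## III. Convergence Results

We first describe the small values of the weights. Comparing them with the step sizes then decides between convergence and divergence.

### A. The Stationary Weights

Extend $(A_n)$ to $n\le0$ by independent copies.

**Lemma 1.** Under Assumption 1, $A_{n:k}\to\pi_n\mathbf 1^T$ almost surely (a.s.) as $k\to-\infty$, where $\pi_n$ is a probability vector with positive entries. Moreover $\pi_n=A_n\pi_{n-1}$, and $\underline\pi_0\,y_n\le\pi_n\le y_n$ entrywise for $n\ge0$.

The sequence $(\pi_n)$ is stationary, and $\pi_n$ is a function of $(A_k)_{k\le n}$. Define
$$F(\varepsilon)=\sum_i\mathbb P(\pi_{0,i}<\varepsilon),\qquad\kappa=\sup\{s\ge0:\mathbb E\,\underline\pi_0^{-s}<\infty\}.$$
For a nonempty proper subset $S$ of nodes, let $Q_S$ be the event that $A_1(i,j)=0$ for all $i\in S$, $j\notin S$. On this event nothing enters $S$. Set
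$$\varphi_S(s)=\max_{j\in S}\mathbb E\Big[\Big(\sum_{i\in S}A_1(i,j)\Big)^{-s}\mathbf 1_{Q_S}\Big].$$

**Theorem 1.** Let Assumption 1 hold.

a) If $\varphi_S(s)<1$ for all $S$, then $\kappa>s$. In particular $\kappa>0$. If $\varphi_{\{i\}}(s)\ge1$ for some $i$, then $\kappa\le s$.

b) For $0<s<\kappa$, we have $F(\varepsilon)\le C_s\varepsilon^s$. If $\kappa<\infty$, then $F(\varepsilon)\ge(a\varepsilon)^\kappa$ for all $\varepsilon\in(0,1]$.

Lemma 1 and Theorem 1 are proved in Appendix B.

### B. Almost Sure Behavior of Gradient-Push

The next condition is used for the negative results only. It holds for independent, nondegenerate noises whose laws do not depend on $n$.

**Assumption 4.** Given $\mathcal F_{n-1}$, the vectors $\xi_{n,1},\dots,\xi_{n,N}$ are independent. There exist $\sigma,p_0>0$ such that the conditional law of each $\xi_{n,i}$ gives mass at least $p_0$ to the complement of every open ball of radius $\sigma$.

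**Theorem 2.** Consider (1)–(2) under Assumptions 1–3.

a) If $\sum_n\gamma_n^s<\infty$ for some $s<\kappa$ with $s\le1+q/2$, then $z_{n,i}\to\theta_\star$ a.s. for all $i$.

b) If $\kappa<\infty$, $\sum_n\gamma_n^\kappa=\infty$ and Assumption 4 holds, then $\limsup_n\max_i|z_{n,i}|=\infty$ a.s.

c) Let $\kappa<\infty$, $\sum_n\gamma_n^\kappa=\infty$ and $\xi_n=0$. Suppose that $A_1$ takes finitely many values, and that $\sum_jA(i,j)\nabla f_j(\theta_\star)\ne0$ for each row $i$ of such a value $A$ that contains a zero. Then, a.s., the estimates do not all converge to $\theta_\star$.

The proofs are in Appendices C and D. Part b) uses no property of the costs. Part c) shows that noise is not the cause of the failure. Its condition excludes finitely many proper subspaces of the space of gradient families $(\nabla f_j(\theta_\star))_j$ with zero sum.

For $\gamma_n=cn^{-\alpha}$ with $0<\alpha\le1$, under Assumption 4 and with $q$ large enough, parts a) and b) give
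$$z_{n,i}\to\theta_\star\ \text{ a.s. for all } i\iff\alpha\kappa>1.\tag{4}$$
If $\kappa\le1$, part b) applies to every sequence allowed by Assumption 3.

Say that node $i$ is *drained* in round $n$ if it sends without receiving, that is, $A_n(i,i)<1$ and $A_n(i,j)=0$ for $j\ne i$.

**Assumption 5.** Every node has a positive probability of being drained in a given round.

All three protocols of Section II-B have this property. It closes the gap between parts a) and b).

**Theorem 3.** Consider (1)–(2) under Assumptions 1–5, with Assumption 2c) valid for every $q$. If $\sum_nF(\gamma_n)<\infty$, then $z_{n,i}\to\theta_\star$ a.s. for all $i$. Otherwise $\limsup_n\max_i|z_{n,i}|=\infty$ a.s.

The proof is in Appendix E. The criterion involves neither the costs nor the law of the noise.

### C. Size of the Instability

**Theorem 4.** Consider (1)–(2) under Assumptions 1, 2, 4 and 5. Let each $f_i$ be strongly convex, and let $\gamma_n=cn^{-\alpha}$ with $0\le\alpha\le1$.

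a) For every $i$ and every $s>0$, $\ \liminf_nn^{-2}\log\mathbb E|z_{n,i}|^s>0$.

b) If $\alpha\kappa<1$, then a.s. $\limsup_nn^{-s}\max_i|z_{n,i}|=\infty$ for every $s$. The same holds for the running averages of the $z_{k,i}$ with weights $k^\nu$, for any $\nu>-1$.

Part b) covers the averaged outputs of [3], [4]. The proof, in Appendix F, uses (1) only in rounds where the node is drained. The theorem therefore remains true if only transmitting nodes take a local step.

### D. Stability of the Buffered Algorithm

**Theorem 5.** Let Assumptions 1–3 hold, with $\sum_n\gamma_n^{1+q/2}<\infty$. Then the buffered algorithm satisfies $z_{n,i}\to\theta_\star$ a.s. for all $i$.

No condition on $\kappa$ appears. For $q=2$, these are the Robbins–Monro conditions. The proof is in Appendix C.

## IV. Convergence Rates

### A. Distance to the Centralized Algorithm

Let $\bar\xi_n=N^{-1}\sum_i\xi_{n,i}$. Our benchmark is stochastic gradient descent driven by the same noise:
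$$\theta_n=\theta_{n-1}-\gamma_n\big(\nabla f(\theta_{n-1})+\bar\xi_n\big),\qquad\theta_0=N^{-1}\textstyle\sum_ix_{0,i}.$$

**Theorem 6.** Let Assumptions 1 and 2 hold. Let $\gamma_n=cn^{-\alpha}$ with $1/2<\alpha\le1$, and with $c\mu>1$ if $\alpha=1$.

a) For the buffered algorithm, and for (1)–(2) if $\alpha\kappa>1$, we have $\max_i|z_{n,i}-\theta_n|\le UZ_n$, where $U<\infty$ a.s., $Z_n\ge0$ and $\mathbb EZ_n=O(\gamma_n)$.

b) For the buffered algorithm, $\mathbb E|z_{n,i}-\theta_n|^2=O(\gamma_n^2)$ and
$$\mathbb E|z_{n,i}-\theta_\star|^2=\mathbb E|\theta_n-\theta_\star|^2+O(\gamma_n^{3/2}).$$

The proof is in Appendix G. For $\alpha=1$, the network enters only through a remainder $O(n^{-3/2})$, as in [10] but with no bound on the duration of link failures.

### B. Central Limit Theorem

Suppose further that $\alpha<1$ and that the $\xi_n$ are i.i.d., with $\Upsilon=\mathrm{Cov}(\bar\xi_1)$ positive definite. Let $\nabla^2f$ exist and be Lipschitz near $\theta_\star$, and put $H=\nabla^2f(\theta_\star)$. Polyak and Juditsky [19] proved that $n^{-1/2}\sum_{k\le n}(\theta_k-\theta_\star)$ then converges in law to $\mathcal N(0,H^{-1}\Upsilon H^{-1})$. Since $n^{-1/2}\sum_{k\le n}\gamma_k\to0$, Theorem 6a) transfers this limit to the nodes.

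**Corollary 1.** Under these conditions, in both cases of Theorem 6a) and for every $i$,
$$n^{-1/2}\sum_{k\le n}(z_{k,i}-\theta_\star)\xrightarrow{\ \mathcal D\ }\mathcal N(0,H^{-1}\Upsilon H^{-1}).$$

## V. Application to Standard Protocols

### A. Half-Duplex Gossip

**Corollary 2.** Every half-duplex network with equal splitting that satisfies Assumption 1 has $\kappa\le1$. Under Assumptions 2–4, the estimates of (1)–(2) are then a.s. unbounded.

*Proof.* Let $D_i$ be the number of active links leaving $i$ in round 1. Then
$$\sum_i\varphi_{\{i\}}(1)=\mathbb E\sum_{i\text{ receives nothing}}(1+D_i).$$
Senders receive nothing, so the inner sum is the number of non-receivers plus the number of active links. There are at least as many active links as receivers, so the sum is at least $N$. Hence $\varphi_{\{i\}}(1)\ge1$ for some $i$, and Theorems 1a) and 2b) apply. ∎

Now consider pairwise gossip in which the sender gives away a fraction $\beta\in(0,1)$. Suppose that each node is as likely to send as to receive. The active link then enters a set $S$ and leaves it with the same probability $P_S>0$. Therefore
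$$\varphi_S(s)\le1+P_S\big((1-\beta)^{-s}-2\big),$$
with equality for singletons. Theorem 1a) gives
$$\kappa=\frac{\log2}{\log(1/(1-\beta))}$$
on every graph, and (4) becomes $\beta<1-2^{-\alpha}$.

Without this balance, some node sends with a probability $P_{\rm out}$ greater than its probability $P_{\rm in}$ of receiving. For $\beta=1/2$ we then get $\kappa\le\log_2(1+P_{\rm in}/P_{\rm out})<1$, and Theorem 4b) applies even to $\gamma_n=c/n$.

### B. Synchronous Push

For $|S|=k$, Bernoulli's inequality and $k(N-k)\ge N-1$ give
$$\varphi_S(s)\le2^s\Big(1-\frac k{N-1}\Big)^{N-k}\le2^s\Big(1-\frac1{N-1}\Big)^{N-1},$$
with equality throughout for $k=1$. Thus $\kappa=(N-1)\log_2\frac{N-1}{N-2}$, which decreases from $2$ to $\log_2e$. The step size $c/n$ is stable and $c/\sqrt n$ is not. The critical value of $\alpha$ tends to $\log2\approx0.693$ as $N\to\infty$.

### C. Link Failures

Let $w=1/2$. A node with one incoming link and $D\ge2$ outgoing links has $\varphi_{\{i\}}(1)=\frac12(1+D/2)\ge1$, so $\kappa\le1$. This already occurs on three nodes, with links $1\to2$, $1\to3$, $2\to3$ and $3\to1$.

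Suppose instead that each node has equal in-degree and out-degree, with $w$ arbitrary. The same number $k\ge1$ of links enter and leave $S$, so $\varphi_S(1)\le(1-w)^k(1+kw)<1$ and $\kappa>1$. With $\gamma_n=c/n$ the estimates converge a.s., while their moments explode by Theorem 4a).

## Appendix

### A. Notations

Constants $C$ may change from line to line, and $\|\cdot\|_s$ is the $L^s$ norm. For $w=(w_1,\dots,w_N)$ with $w_i\in\mathbb R^d$, put $|w|_\infty=\max_i|w_i|$ and $\operatorname{diam}w=\max_{i,j}|w_i-w_j|$.

List the links that have positive probability, and repeat the list $N-1$ times. Let $m$ be the total length. With positive probability, $m$ successive rounds contain these links in this order. Since the diagonals are positive, the product of these $m$ matrices then has positive entries.

Call a block $A_{k+m:k}$ *good* if all its entries are positive, and let $p>0$ be the probability of this event. The entries of a good block are at least $\delta:=a^m$.

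We use two classical results.

- *Lévy's lemma* [20, Ch. 2]: adapted events $E_n$ occur infinitely often if and only if $\sum_n\mathbb P(E_n|\mathcal F_{n-1})=\infty$, up to a null set.
- *The Robbins–Siegmund lemma* [21]: let $X_n,Y_n\ge0$ be adapted, with $\mathbb E[X_n|\mathcal F_{n-1}]\le X_{n-1}-Y_{n-1}+c_n$ for summable constants $c_n\ge0$. Then a.s. $X_n$ converges and $\sum_nY_n<\infty$.

### B. Proof of Lemma 1 and Theorem 1

*Lemma 1.* Let $v$ be a row of $A_{n:k}$. Decreasing $k$ by one replaces $v$ by $vA_k$, whose entries are convex combinations of those of $v$. Thus $\max v$ does not increase and $\min v$ does not decrease. A good block makes $\min v$ positive and multiplies $\max v-\min v$ by at most $1-\delta$. Infinitely many disjoint blocks are good, so $v$ converges to a positive constant row.

The relation $\pi_n=A_n\pi_{n-1}$ follows by passing to the limit. Applying $A_{n:0}$ to $\underline\pi_0\mathbf 1\le\pi_0\le\mathbf 1$ gives the last claim. ∎

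*Theorem 1a).* Suppose $\varphi_S(s)<1$ for all $S$. Write $y_n(S)=\sum_{i\in S}y_{n,i}$ and $m_n(S)=\mathbb E\,y_n(S)^{-s}$, which is finite since $y_{n,i}\ge a^n$. If nothing enters $S$ in round $n$, Jensen's inequality gives
$$y_n(S)^{-s}\le y_{n-1}(S)^{-s}\sum_{j\in S}\frac{y_{n-1,j}}{y_{n-1}(S)}\Big(\sum_{i\in S}A_n(i,j)\Big)^{-s}.$$
Otherwise some $l\notin S$ sends to $S$, and $y_n(S)\ge a\,y_{n-1}(S\cup\{l\})$. As $A_n$ is independent of $y_{n-1}$,
$$m_n(S)\le\varphi_S(s)\,m_{n-1}(S)+a^{-s}\sum_{l\notin S}m_{n-1}(S\cup\{l\}).$$
For the set of all nodes, $m_n=N^{-s}$. Downward induction on $|S|$ shows that $\sup_nm_n(S)<\infty$ for all $S$.

Now $y_n$ has the law of $A_{0:-n}\mathbf 1$, which tends to $N\pi_0$. Fatou's lemma yields $\mathbb E\,\underline\pi_0^{-s}<\infty$. By continuity of the $\varphi_S$, the argument applies to a slightly larger $s$, so $\kappa>s$. Irreducibility gives $\varphi_S(0)=\mathbb P(Q_S)<1$, hence $\kappa>0$.

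Next let $M=\mathbb E\,\pi_{0,i}^{-s}$. We have $\pi_{1,i}=A_1(i,i)\pi_{0,i}$ on $Q_{\{i\}}$, and $\pi_{1,i}\le1$ always. By stationarity,
$$M\ge\varphi_{\{i\}}(s)M+1-\mathbb P(Q_{\{i\}}).$$
If $\varphi_{\{i\}}(s)\ge1$, this forces $M=\infty$.

*Theorem 1b).* The upper bound is Markov's inequality. For the lower bound we first show that
$$F(a\varepsilon\varepsilon')\le F(\varepsilon)F(\varepsilon')\qquad(0<\varepsilon,\varepsilon'\le1).\tag{5}$$
Fix $i$ and put $M_k=\max_jA_{0:-k}(i,j)$. Then $M_0=1$, $M_k\downarrow\pi_{0,i}$ and $M_k\ge aM_{k-1}$. Let $\tau$ be the first $k$ with $M_k<\varepsilon$. It is finite exactly when $\pi_{0,i}<\varepsilon$, and in that case
$$\pi_{0,i}\ge M_\tau\,\underline\pi_{-\tau}\ge a\varepsilon\,\underline\pi_{-\tau}.$$
The event $\{\tau=k\}$ is independent of $\pi_{-k}$. Therefore
$$\mathbb P(\pi_{0,i}<a\varepsilon\varepsilon')\le\mathbb P(\pi_{0,i}<\varepsilon)\,\mathbb P(\underline\pi_0<\varepsilon').$$
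Summing over $i$ gives (5), and iterating gives $F((a\varepsilon)^k)\le F(\varepsilon)^k$.

If $F(\varepsilon)<(a\varepsilon)^\kappa$, then $F(\varepsilon)<(a\varepsilon)^s$ for some $s>\kappa$. Consequently
$$\mathbb E\,\underline\pi_0^{-s}\le\sum_{k\ge0}(a\varepsilon)^{-s(k+1)}F(\varepsilon)^k<\infty,$$
which contradicts the definition of $\kappa$. ∎

### C. Proof of Theorems 2a) and 5

We treat both algorithms through (3). For (1)–(2), take $r_{n,i}=1$ and $\lambda_k=1/\underline y_{k-1}$. For the buffered algorithm, take $\lambda_k=1$. Define
$$v_n=\frac1N\sum_i(x_{n,i}-b_{n,i}),\qquad e_n=\max_i|z_{n,i}-v_n|,\qquad\Delta_n=|v_n-\theta_n|,\qquad t_n=|\theta_n-\theta_\star|.$$
Column stochasticity gives $v_n=v_{n-1}-\gamma_nN^{-1}\sum_iG_{n,i}$. For $\gamma_n\le1/L$, the map $\theta\mapsto\theta-\gamma_n\nabla f(\theta)$ is $(1-\mu\gamma_n)$-Lipschitz. Hence, for such $n$,
$$\Delta_n\le(1-\mu\gamma_n)\Delta_{n-1}+L\gamma_ne_{n-1}.\tag{6}$$

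**Lemma 2.** There are nonnegative random variables $K_{k,n}$, $0\le k\le n$, such that
$$e_n\le K_{0,n}+\sum_{k=1}^nK_{k,n}\gamma_k\lambda_k|G_k|_\infty.$$
For every $s\ge1$, $\|K_{k,n}\|_s\le C\rho^{n-k}$ with $C$ and $\rho\in(0,1)$ depending on $s$. For $k\ge1$, $K_{k,n}$ is a function of $A_k,\dots,A_n$, so it is independent of $\mathcal F_{k-1}\vee\sigma(\xi_k)$.

*Proof.* Let $J_{k,n}$ count the good blocks among $A_{k+jm:k+(j-1)m}$, $1\le j\le(n-k)/m$. Put $\omega_{k,n}=(1-\delta)^{J_{k,n}}$. For $s\ge1$,
$$\mathbb E\,\omega_{k,n}^s\le\mathbb E\,\omega_{k,n}=(1-p\delta)^{\lfloor(n-k)/m\rfloor}.\tag{7}$$
The matrices $W_n(i,j)=A_n(i,j)y_{n-1,j}/y_{n,i}$ are row stochastic, and
$$z_n=W_n(z_{n-1}-h_n),\qquad h_{n,j}=r_{n,j}u_{n,j}/y_{n-1,j}.$$
If $A_{k+m:k}$ is good, then
$$(W_{k+m}\cdots W_{k+1})(i,j)=A_{k+m:k}(i,j)\frac{y_{k,j}}{y_{k+m,i}}\ge\delta\,\frac{y_{k,j}}N.$$
Since $y_k/N$ is a probability vector, this product contracts diameters by the factor $1-\delta$, however small the weights are. Unrolling the recursion,
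$$\operatorname{diam}z_n\le\omega_{0,n}\operatorname{diam}z_0+2\sum_{l=1}^n\omega_{l-1,n}|h_l|_\infty.$$
Also, $N^{-1}\sum_ix_{n,i}$ is a convex combination of the $z_{n,i}$, so $e_n\le\operatorname{diam}z_n+|b_n|_\infty$. Set $K_{0,n}=\omega_{0,n}\operatorname{diam}z_0$.

For (1)–(2), we have $b_n=0$ and $|h_l|_\infty\le\gamma_l\lambda_l|G_l|_\infty$. Take $K_{k,n}=2\omega_{k-1,n}$.

For the buffered algorithm, $|h_l|_\infty$ and $|b_l|_\infty$ are at most $|u_l|_\infty$, and
$$u_{l,i}=\sum_{k=1}^l\gamma_kG_{k,i}\prod_{t=k}^{l-1}(1-r_{t,i}).$$
A good block ending at time $t$ gives $y_{t,i}\ge N\delta$, hence $r_{t+1,i}\ge\delta$. At most two of the blocks counted in $J_{k-1,l}$ end after time $l-2$. The product above is therefore at most $(1-\delta)^{-2}\omega_{k-1,l}$. Since $\omega_{n-1,n}\ge1-\delta$, we may take
$$K_{k,n}=3(1-\delta)^{-3}\sum_{l=k}^n\omega_{k-1,l}\,\omega_{l-1,n}.$$
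The moment bounds follow from (7) and the Cauchy–Schwarz inequality. ∎

Put $\zeta_k=1+|\xi_k|_\infty$ and $U_n=\max_{k\le n}(1+t_k+\Delta_k+e_k)$. Assumption 2a) gives $|G_k|_\infty\le C_0\zeta_kU_{k-1}$ for a constant $C_0$. By Lemma 2,
$$e_n\le R_nU_{n-1},\qquad R_n:=K_{0,n}+C_0\sum_{k=1}^nK_{k,n}\gamma_k\lambda_k\zeta_k.\tag{8}$$

**Lemma 3.** Let $\gamma_n\to0$ and $\sum\gamma_n=\infty$. Let nonnegative real sequences $t_n,\Delta_n,e_n,R_n$ satisfy (6) and $e_n\le R_nU_{n-1}$ for large $n$, with $U_n$ defined as above. If $t_n$ is bounded and $R_n\to0$, then $U_n$ is bounded, $e_n\to0$ and $\Delta_n\to0$.

*Proof.* Let $\eta=\mu/(2\mu+2L)$. Choose $n_1$ such that, from $n_1$ on, the two inequalities hold, $\mu\gamma_n\le1$ and $R_n\le\eta$. Then $e_n\le\eta U_n$ for $n\ge n_1$.

The right side of (6) is a convex combination of $\Delta_{n-1}$ and $(L/\mu)e_{n-1}$. By induction, $\Delta_n\le\Delta_{n_1}+(L/\mu)\eta U_n$. Thus
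$$U_n\le U_{n_1}+1+\sup_kt_k+\Delta_{n_1}+U_n/2,$$
and $U_n$ is bounded. It follows that $e_n\to0$. Then (6) and $\sum\gamma_n=\infty$ give $\Delta_n\to0$. ∎

**Lemma 4.** Under Assumptions 2 and 3, if $\sum\gamma_n^{1+q/2}<\infty$, then $t_n\to0$ a.s.

*Proof.* For large $n$, a second-order expansion of $|\cdot|^q$ followed by Young's inequality gives
$$\mathbb E[t_n^q|\mathcal F_{n-1}]\le(1-\mu\gamma_n)t_{n-1}^q+C(\gamma_n^2t_{n-1}^{q-2}+\gamma_n^q)\le\Big(1-\frac{\mu\gamma_n}2\Big)t_{n-1}^q+C\gamma_n^{1+q/2}.$$
By the Robbins–Siegmund lemma, $t_n$ converges and $\sum\gamma_nt_{n-1}^q<\infty$. The limit must be zero. ∎

*End of the proof.* Take $s$ as in Theorem 2a), or $s=1+q/2$ for Theorem 5. Assumption 3 forces $s>1$, and $s\le q$. Lemma 4 applies in both cases.

We have $\sup_k\|\lambda_k\|_s<\infty$. This is trivial for the buffered algorithm. For (1)–(2) it follows from $y_{k-1}\ge\pi_{k-1}$ and $s<\kappa$. Conditioning on $\mathcal F_{k-1}$ and using Lemma 2 and Minkowski's inequality,
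$$\|R_n\|_s\le C\rho^n+C\sum_{k=1}^n\rho^{n-k}\gamma_k.\tag{9}$$
The right side is $s$-summable, by Young's convolution inequality. Hence $\sum_n\mathbb ER_n^s<\infty$ and $R_n\to0$ a.s. Lemma 3 now applies to almost every path, and $|z_{n,i}-\theta_\star|\le e_n+\Delta_n+t_n\to0$. ∎

### D. Proof of Theorem 2b) and c)

**Lemma 5.** Let $(\varepsilon_n)$ be a positive deterministic sequence with $\sum_nF(c\varepsilon_n)=\infty$ for all $c>0$. Then $\liminf_n\underline y_n/\varepsilon_n=0$ a.s.

*Proof.* Suppose not. By Lemma 1, there is $c>0$ such that
$$\eta:=\mathbb P(\underline\pi_l\ge c\varepsilon_l\text{ for all }l\ge1)>0.$$
Let $E_n=\{\underline\pi_n<\delta c\varepsilon_n\}$. Let $E_n'$ be the event that $A_{n+m:n}$ is good and that
$$A_{l:n+m}\mathbf 1\ge c\varepsilon_l\mathbf 1\quad\text{for all }l\ge n+m.$$
This last condition has probability at least $\eta$, because $A_{l:n+m}\mathbf 1\ge\pi_l$. The two conditions in $E'_n$ and the event $E_n$ depend on disjoint sets of matrices. Hence $\mathbb P(E_n\cap E_n')\ge p\eta\,\mathbb P(E_n)$.

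On $E_n'$ we have $\pi_{n+m}\ge\delta\mathbf 1$, so no $E_l$ with $l\ge n+m$ occurs. At most $m$ of the events $E_n\cap E_n'$ can therefore occur together, and $p\eta\sum_n\mathbb P(E_n)\le m$. This is impossible, since $\mathbb P(E_n)\ge F(\delta c\varepsilon_n)/N$. ∎

If $\sum\gamma_n^\kappa=\infty$, Theorem 1b) shows that Lemma 5 applies with $\varepsilon_n=\gamma_n$.

*Part b).* Fix $M>0$ and let $B_{n,i}=\{y_{n,i}\le\gamma_n/M\}$. By (1)–(2),
$$z_{n,i}=-\frac{\gamma_nA_n(i,i)}{y_{n,i}}(\xi_{n,i}-c_{n,i}),$$
where $c_{n,i}$ is determined by $\mathcal F_{n-1}$, $A_n$ and $(\xi_{n,j})_{j\ne i}$. These data also determine $y_{n,i}$ and $B_{n,i}$. Assumptions 2b) and 4 then give
$$\mathbb P\big(|z_{n,i}|\ge a\sigma M\,\big|\,\mathcal F_{n-1}\big)\ge p_0\,\mathbb P(B_{n,i}|\mathcal F_{n-1}).$$
By Lemma 5, a.s. some $i$ has $B_{n,i}$ occurring infinitely often. Two applications of Lévy's lemma show that $|z_{n,i}|\ge a\sigma M$ infinitely often. Since $M$ is arbitrary, b) follows.

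*Part c).* Without noise,
$$z_{n,i}=\sum_jW_n(i,j)z_{n-1,j}-\frac{\gamma_n}{y_{n,i}}\sum_jA_n(i,j)\nabla f_j(z_{n-1,j}).$$
If all estimates converge to $\theta_\star$, the last term tends to zero. By Lemma 5, there are a.s. a node $i$ and a subsequence along which $y_{n,i}/\gamma_n\to0$. Along it, $y_{n,i}<aN$ eventually, so row $i$ of $A_n$ contains a zero. The last sum is then bounded away from zero, a contradiction. ∎

### E. Proof of Theorem 3

Let $p_*\in(0,1)$ be the smallest of the draining probabilities, and put $s_0=\log p_*/\log(1-a)$. A drained node keeps at most a fraction $1-a$ of its weight. Hence $\varphi_{\{i\}}(s_0)\ge1$, so $\kappa<\infty$. Moreover $F((1-a)\varepsilon)\ge p_*F(\varepsilon)$ by stationarity. Iterating,
$$F(u\varepsilon)\le Cu^{s_0}F(\varepsilon)\qquad(u\ge1,\ \varepsilon>0).\tag{10}$$
From (5), Theorem 1b) and the monotonicity of $F$, we also get
$$F(u\varepsilon)\le Cu^{\kappa/2}F(\varepsilon)\qquad(0<u\le1,\ 0<\varepsilon\le1).\tag{11}$$

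Suppose $\sum F(\gamma_n)=\infty$. By (10), $\sum F(c\gamma_n)=\infty$ for all $c>0$. Lemma 5 applies, and the proof of Theorem 2b) goes through unchanged.

Suppose $\sum F(\gamma_n)<\infty$. Theorem 1b) gives $\sum\gamma_n^\kappa<\infty$, so Lemma 4 holds with $q$ large. By Lemma 3, it remains to prove that $R_n\to0$ a.s.

Let $X_{k,n}=K_{k,n}\gamma_k\lambda_k\zeta_k$. For fixed $k$, we have $K_{k,n}\to0$ a.s., so we may discard $K_{0,n}$ and the finitely many $k$ with $\gamma_k>1$. Fix $s>\max(s_0,1)$, the corresponding $\rho$ of Lemma 2, and $t>0$. Markov's inequality, conditionally on $\mathcal F_{k-1}$, gives
$$\mathbb P\big(X_{k,n}>t\rho^{(n-k)/2}\big)\le\mathbb E\min\{1,(\varepsilon/\underline y_{k-1})^s\},\qquad\varepsilon=C_t\,\rho^{(n-k)/2}\gamma_k.$$
Using $y_{k-1}\ge\pi_{k-1}$ and then (10) and (11), the right side is at most
$$\int_0^1F(\varepsilon u^{-1/s})\,du\le CF(\varepsilon)\le C'_t\,\rho^{\kappa(n-k)/4}F(\gamma_k).$$
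This is summable over the pairs $k\le n$. Hence, a.s., $X_{k,n}\le t\rho^{(n-k)/2}$ for all but finitely many pairs, and $\limsup_nR_n\le C_0t/(1-\sqrt\rho)$. Let $t\to0$ along a sequence. ∎

### F. Proof of Theorem 4

**Lemma 6.** There are constants $T,c_1,p_1>0$ with the following property. Fix $n\ge0$, $\ell\ge1$ and a node $i$, and put $\tau_k=\gamma_{n+k}(1-a)^{-(k-1)}/y_{n,i}$. On the event $\{\tau_1,\dots,\tau_\ell\ge T\}$,
$$\mathbb P\Big(|z_{n+\ell,i}|\ge\prod_{k=1}^\ell(c_1\tau_k)\,\Big|\,\mathcal F_n\Big)\ge p_1^\ell.$$

*Proof.* If $i$ is drained in rounds $n+1,\dots,n+k$, then at time $l=n+k$,
$$z_{l,i}=z_{l-1,i}-\eta_l\big(\nabla f_i(z_{l-1,i})+\xi_{l,i}\big),\qquad\eta_l=\gamma_l/y_{l-1,i}\ge\tau_k.$$
Let $\mu_0$ be a strong convexity constant common to the $f_i$. Choose $B$ such that $\mathbb P(|\xi_{l,i}|\le B|\mathcal F_{l-1})\ge1/2$. Choose $R_0$ such that $|\nabla f_i(z)|\ge\frac34\mu_0|z|+B$ for $|z|\ge R_0$. Set
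$$T=\max(4/\mu_0,R_0/\sigma),\qquad c_1=\min(\sigma,\mu_0/2),\qquad p_1=p_*\min(p_0,1/2).$$

In the first round, with conditional probability at least $p_*p_0$, the node is drained and $|z_{n+1,i}|\ge\sigma\tau_1\ge R_0$. This uses Assumption 4.

In each later round, with conditional probability at least $p_*/2$, the node is drained and $|\xi_{l,i}|\le B$. If $|z_{l-1,i}|\ge R_0$, this gives
$$|z_{l,i}|\ge\big(\tfrac34\mu_0\eta_l-1\big)|z_{l-1,i}|\ge\tfrac12\mu_0\tau_k|z_{l-1,i}|\ge R_0.$$
The claim follows by induction. ∎

*Part a).* Choose $n_0$ such that $\gamma_l(1-a)^{-(l-1)}\ge T$ for $l>n_0$. With probability at least $p_*^{n_0}$, node $i$ is drained in the first $n_0$ rounds, and then $y_{n_0,i}\le(1-a)^{n_0}$. By Lemma 6, with probability at least $p_1^n$,
$$|z_{n,i}|\ge\prod_{l=n_0+1}^nc_1\gamma_l(1-a)^{-(l-1)}=\exp\Big(\frac{n^2}2\log\frac1{1-a}+O(n\log n)\Big).$$
This proves a).

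*Part b).* Pick $\alpha'\in(\alpha,1/\kappa)$ and an integer $\ell\ge1$. By Theorem 1b) and Lemma 5, a.s. some node $i$ has $y_{n,i}\le n^{-\alpha'}$ for infinitely many $n$ in one residue class modulo $\ell$. For such $n$ large enough, Lemma 6 gives
$$|z_{n+\ell,i}|\ge c_\ell\,n^{(\alpha'-\alpha)\ell}$$
with conditional probability at least $p_1^\ell$, where $c_\ell>0$ is a constant. Apply Lévy's lemma to the filtration restricted to each residue class. It shows that this inequality holds infinitely often, and $\ell$ is arbitrary.

Finally, let $\hat z_{n,i}=S_n^{-1}\sum_{k\le n}k^\nu z_{k,i}$ with $S_n=\sum_{k\le n}k^\nu$. Then $n^\nu z_{n,i}=S_n\hat z_{n,i}-S_{n-1}\hat z_{n-1,i}$. Thus $|z_{n,i}|\le Cn(|\hat z_{n,i}|+|\hat z_{n-1,i}|)$, which gives the statement on averages. ∎

### G. Proof of Theorem 6

For these step sizes, there is $\mu'<\mu$ such that $\gamma_{n-1}/\gamma_n\le1+\mu'\gamma_n$ for large $n$. Consequently, for any nonnegative sequence $(w_n)$,
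$$w_n\le(1-\mu\gamma_n)w_{n-1}+C\gamma_n^2\ \text{ for large }n\quad\Longrightarrow\quad w_n=O(\gamma_n).\tag{12}$$
Indeed, $w_n'=w_n/\gamma_n$ satisfies $w_n'\le(1-(\mu-\mu')\gamma_n)w_{n-1}'+C\gamma_n$, so it is bounded.

*Part a).* Appendix C applies with $q=2$. For (1)–(2), choose $1/\alpha<s<\min(\kappa,2)$. Thus $U=\sup_nU_n$ is a.s. finite, and (9) gives $\mathbb ER_n=O(\gamma_n)$.

Let $n_0\ge1$ be such that $\gamma_n\le1/L$ for $n>n_0$. Put $D_n=1$ for $n\le n_0$, and
$$D_n=(1-\mu\gamma_n)D_{n-1}+L\gamma_nR_{n-1}\qquad(n>n_0).$$
By (6) and (8), $e_n\le UR_n$ and $\Delta_n\le UD_n$. By (12), $\mathbb ED_n=O(\gamma_n)$. Take $Z_n=R_n+D_n$.

*Part b).* All variables are square integrable, since $y_{n,i}\ge a^n$. For large $n$ we have $\mathbb Et_n^2\le(1-\mu\gamma_n)\mathbb Et_{n-1}^2+C\gamma_n^2$, so $\mathbb Et_n^2=O(\gamma_n)$ by (12).

In Lemma 2, $\lambda_k=1$ and $K_{k,n}$ is independent of $G_k$. Therefore
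$$\|e_n\|_2\le C\rho^n+C\sum_{k=1}^n\rho^{n-k}\gamma_k\big(1+\|t_{k-1}\|_2+\|\Delta_{k-1}\|_2+\|e_{k-1}\|_2\big).$$
Inequality (6) also holds for the $L^2$ norms. Lemma 3, applied to the deterministic sequences $\|t_n\|_2$, $\|\Delta_n\|_2$ and $\|e_n\|_2$, shows that they are bounded.

The last display now gives $\|e_n\|_2=O(\gamma_n)$, and (6) with (12) gives $\|\Delta_n\|_2=O(\gamma_n)$. This is the first claim. The second follows by expanding $|(z_{n,i}-\theta_n)+(\theta_n-\theta_\star)|^2$ and applying the Cauchy–Schwarz inequality. ∎
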